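\documentclass[english]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}

\title[Good complexifications of polar manifolds]{Good complexifications of cohomogeneity one\\ and polar manifolds}
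\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold of cohomogeneity one has an equivariant good complexification: it is the real locus of a smooth affine variety which retracts equivariantly onto it. More generally, a closed polar manifold has such a complexification as soon as its orbit space, viewed as an orbifold, has one. We first describe the coordinate ring of a polar representation by conditions along the mirrors of its Weyl group. We then impose these conditions globally. The applications include hyperpolar and spherical polar manifolds, nonnegatively curved polar manifolds of cohomogeneity at most three, and the Kervaire spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
A \emph{good complexification} of a closed smooth manifold $M$ is a smooth affine variety $U$ over $\R$ such that $U(\R)$ is diffeomorphic to $M$ and $U(\R)\hookrightarrow U(\C)$ is a homotopy equivalence. Suppose that a compact Lie group $G$ acts on $M$. We call $U$ a \emph{$G$-good complexification} if moreover the action extends to an algebraic action on $U$ and the inclusion is a $G$-homotopy equivalence.

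Every closed manifold is the real locus of a smooth affine variety, but few have good complexifications. Kulkarni \cite{Kul78} showed that their Euler characteristic is nonnegative. Totaro \cite{Tot03} showed that the odd Betti numbers vanish when $\chi(M)>0$, and that the Pontryagin numbers vanish when $\chi(M)=0$. Motivated by the work of Lempert and Sz\H{o}ke \cite{LS91}, he asked whether the manifolds with a good complexification are those with a metric of nonnegative sectional curvature. Biswas and Mj \cite{BM15} confirmed this in dimension three.

Homogeneous spaces and their free quotients have good complexifications. The next case is that of \emph{cohomogeneity one}, where $\dim M/G=1$. Totaro constructed good complexifications for the manifolds of Grove and Ziller \cite{GZ00}, which come from cohomogeneity one actions whose singular orbits have codimension two. To our knowledge, the existence problem for singular orbits of arbitrary codimension has remained open. Its Riemannian counterpart has a negative answer, since Grove, Verdiani, Wilking and Ziller \cite{GVWZ06} found cohomogeneity one manifolds with no invariant metric of nonnegative curvature.

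In this article we solve the existence problem. Our construction works in any cohomogeneity for \emph{polar} actions, that is, isometric actions with a \emph{section} meeting all orbits orthogonally.

\subsection{Overview of the article}

\subsubsection*{The linear model \emph{(\S~\ref{sec:linear})}}
Near an orbit, a polar manifold is a homogeneous vector bundle whose fibre is a polar representation. In \S~\ref{sec:linear} we determine which functions on the product of a principal orbit and a section come from regular functions on the complexified bundle. The answer consists of one vanishing condition for each reflection of the Weyl group (Proposition~\ref{prop:restriction}).

In cohomogeneity one these are the smoothness conditions at a singular orbit used by Eschenburg and Wang \cite{EW00}. Restriction theorems of this kind for adjoint representations are due to Broer \cite{Bro95} and to Khoroshkin, Nazarov and Vinberg \cite{KNV11}.

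\subsubsection*{Complexification of polar manifolds \emph{(\S~\ref{sec:global})}}
The orbit space of a polar manifold is an orbifold $\Sigma/\Delta$, where $\Sigma$ is the universal cover of a section and $\Delta$ is a discrete group of isometries; see \S~\ref{sec:polar}. We say that \emph{the orbifold $M/G$ has a good complexification} if $\Delta$ has a normal subgroup $\Delta_0$ of finite index, acting freely on $\Sigma$, such that $\Sigma/\Delta_0$ has a $(\Delta/\Delta_0)$-good complexification.

\begin{theorem}\label{th:A}\emph{(\S~\ref{sec:homotopy})}
Let $G$ be a compact Lie group and let $M$ be a closed connected polar $G$-manifold. If the orbifold $M/G$ has a good complexification, then $M$ has a $G$-good complexification.
\end{theorem}

There is no assumption on the isotropy groups. The group $G$ may be disconnected, there may be exceptional orbits, and the sections need not be compact.

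As in the theory of Luna and Vust \cite{LV83}, we specify a $G_\C$-variety by its generic part and by data in codimension one. These data are stable under complex conjugation, so the variety descends to $\R$. The construction may be seen as an algebraic counterpart of the reconstruction of a polar manifold from its isotropy groups in \cite{GZ12}.

\subsubsection*{Applications \emph{(\S~\ref{sec:applications})}}
The hypothesis of Theorem~\ref{th:A} always holds in cohomogeneity one, and in several other natural situations.

\begin{theorem}\label{th:B}\emph{(\S~\ref{sec:sections})}
Let a compact Lie group $G$ act smoothly on a closed connected manifold $M$. Then $M$ has a $G$-good complexification in each of the following cases.
\begin{enumerate}
\item\label{B1} The action has cohomogeneity one.
\item\label{B2} The action is polar and its sections are locally symmetric with nonnegative curvature; for instance, they are flat or have constant positive curvature.
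\item\label{B3} The action is polar, of cohomogeneity at most three, for a metric of nonnegative sectional curvature.
\end{enumerate}
\end{theorem}

\begin{remark}
Polar manifolds with flat, respectively round, sections are called hyperpolar, respectively spherical polar. Grove and Ziller \cite{GZ12} proved that the compact simply connected ones are rationally elliptic, and asked when they carry metrics of nonnegative curvature. Part~\ref{B2} answers the algebraic analogue of their question. Part~\ref{B3} answers one direction of Totaro's question for a class of manifolds; we do not address that question in general.
\end{remark}

\begin{corollary}\label{cor:C}\emph{(\S~\ref{sec:Kervaire})}
Every Kervaire sphere has a good complexification. In particular, exotic spheres with good complexifications exist in infinitely many dimensions. Moreover, a manifold with a $G$-good complexification need not have a $G$-invariant metric of nonnegative sectional curvature.
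\end{corollary}

\section{Preliminaries}

\subsection{Notation}
Throughout, $G$ is a compact Lie group, regarded as a real algebraic group, and $G_\C$ is its complexification. Complex varieties are identified with their sets of complex points and may be disconnected. The \emph{mirror} of an orthogonal reflection is its hyperplane of fixed points.

For a locally finite complex $G$-module $A$ and an irreducible representation $V$, we write $A_V$ for the isotypic component. If $X$ is an affine $G_\C$-variety, then $\C[X]_V$ is a finite module over $\C[X]^G$.

\subsection{Good complexifications}
The following criterion spares us from computing real loci.

\begin{lemma}\label{lem:criterion}
Let $U$ be a smooth affine $G_\C$-variety with an antiregular involution $\mu$ commuting with $G$. Let $M$ be a closed $G$-manifold and let $j\colon M\to U^\mu$ be an equivariant open embedding. If $M\to U$ is a $G$-homotopy equivalence, then the real form of $U$ defined by $\mu$ is a $G$-good complexification of $M$.
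\end{lemma}

\begin{proof}
Since $U$ is affine, $\mu$ defines an affine real $G$-variety with real locus $U^\mu$; see for instance \cite[\S~5.1]{MJT}. The image of $j$ is a union of connected components of $U^\mu$. Smith's inequality gives
\[
\dim H_*(U^\mu;\Z/2)\le \dim H_*(U;\Z/2)=\dim H_*(M;\Z/2),
\]
so $U^\mu$ has no other component.
\end{proof}

Let $K\subseteq G$ be a closed subgroup, let $\mathfrak m$ be the orthogonal complement of $\fk$ in $\mathfrak g$ for an invariant inner product, and let $F$ be a unitary representation of $K$. We use two classical facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Mostow \cite{Mos55}.) The map $G\times_K(\mathfrak m\times F)\to G_\C\times_{K_\C}F$ given by $[g,\xi,v]\mapsto[g\exp(i\xi),v]$ is a diffeomorphism.
\item\label{T2} (Kempf--Ness \cite{KN79}, Neeman \cite{Nee85}; see \cite{Sch89}.) Let $\mathcal M=\{v\in F\mid \langle \fk v,v\rangle=0\}$. A $K_\C$-orbit is closed if and only if it meets $\mathcal M$, and then it meets $\mathcal M$ in a single $K$-orbit. For $v\in\mathcal M$ one has $(K_\C)_v=(K_v)_\C$. There is a $K$-equivariant deformation retraction of $F$ onto $\mathcal M$ which preserves the fibres of $F\to F/\!\!/K_\C$.
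\end{enumerate}

\begin{example}\label{ex:homogeneous}
By \ref{T1} and Lemma~\ref{lem:criterion}, the variety $G_\C/K_\C$ gives a $G$-good complexification of $G/K$. It is then $L$-good for every closed subgroup $L\subseteq G$.
\end{example}

\subsection{Polar actions}\label{sec:polar}
An isometric action of $G$ on a complete connected Riemannian manifold $M$ is \emph{polar} if there is an isometric immersion $\sigma\colon\Sigma\to M$ which meets every orbit, and always orthogonally. Here $\Sigma$ is complete and connected, and $\dim\Sigma=\dim M/G$. We always take $\Sigma$ simply connected.

Let $H$ be the pointwise stabilizer of $\sigma(\Sigma)$, and put
\[
\Delta=\{\delta\in\Iso(\Sigma)\mid \sigma\circ\delta=g\cdot\sigma\text{ for some }g\in G\}.
\]
Sending $\delta$ to the class of $g$ defines a homomorphism $\rho\colon\Delta\to N_G(H)/H$. For a polar orthogonal representation $N$ of a compact group $K$, the section is a linear subspace $\fa$ and $N=K\fa$. In that case $\Delta$ is the finite group $W=N_K(\fa)/Z_K(\fa)$, called the \emph{Weyl group}; it need not be generated by reflections.

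We refer to \cite{PT87,GZ12} for the following facts, and also to \cite{DK85} for the last one.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The immersion $\sigma$ is totally geodesic, $\Delta$ acts properly discontinuously, and $\sigma$ induces a homeomorphism $\Sigma/\Delta\simeq M/G$.
\item\label{P2} For $p\in\Sigma$, the slice representation of $K=G_{\sigma(p)}$ is polar with section $\fa=T_p\Sigma$. One has $Z_K(\fa)=H$, and $\rho$ identifies $\Delta_p$ with the Weyl group.
\item\label{P3} For a polar representation, restriction is an isomorphism $\R[N]^K\simeq\R[\fa]^W$.
\end{enumerate}

\begin{lemma}\label{lem:rankone}
Let $N$ be a polar representation of $K$, with section $\fa$ and $H=Z_K(\fa)$.
\begin{enumerate}
\item\label{r1} One has $N^K=\fa^W$. In particular, if $W$ is trivial, then $K=H$ and $N=\fa$.
\item\label{r2} Suppose that $W$ is generated by one reflection, with mirror $\fh$ and unit normal $e\in\fa$. Then $Ke\simeq K/H$ is the unit sphere of the orthogonal complement of $\fh$ in $N$.
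\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fa$ meets every orbit, $N^K\subseteq\fa^W$. The two spaces have the same dimension by \ref{P3} in degree one. The other assertions follow from $N=K\fa$.
\end{proof}

\section{The linear model}\label{sec:linear}
In this section $K\subseteq G$ is a closed subgroup and $N$ is a polar representation of $K$, with $\fa$, $H$ and $W$ as above. We put
\[
E=G_\C\times_{K_\C}N_\C\qquad\text{and}\qquad R=\C[G_\C/H_\C].
\]
Thus $E$ is a smooth affine variety with $E/\!\!/G_\C=\fa_\C/W$, and $R$ is the algebra of $G$-finite functions on $G/H$. In \S~\ref{sec:restriction} we describe $\C[E]$. In \S~\ref{sec:consequences} we prove the two facts about $E$ which will control the real locus and the homotopy type.

\subsection{A restriction theorem}\label{sec:restriction}
Let $\fh\subset\fa$ be the mirror of a reflection in $W$, let $e\in\fa$ be a unit normal, and let $K_\fh$ be the pointwise stabilizer of $\fh$ in $K$. Apply Lemma~\ref{lem:rankone} to the slice representation at a general point of $\fh$. It shows that $K_\fh$ is the stabilizer of that point, and that $K_\fh e\simeq K_\fh/H$ is the unit sphere of a subspace $N_\fh\subseteq N$.

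\begin{definition}\label{def:wall}
For $m\ge0$, let $R^\fh_m$ be the space of those $f\in R$ such that, for every $g\in G$, the function $ke\mapsto f(gk)$ on $K_\fh e$ is the restriction of a polynomial of degree at most $m$ on $N_\fh$.

A holomorphic or formal function on $\fa_\C$, with values in a finite-dimensional subspace of $R$, satisfies the \emph{wall condition} along $\fh$ if, for every $m$, its image in $R/R^\fh_m$ vanishes to order at least $m+1$ along $\fh_\C$.
\end{definition}

The $R^\fh_m$ form an increasing filtration by $G$-submodules. It is stable under complex conjugation and independent of the sign of $e$. It is exhaustive, because $K_\fh$-finite functions on the sphere are polynomial, and it satisfies $R^\fh_lR^\fh_m\subseteq R^\fh_{l+m}$.

Writing $f(y+te)=\sum_m t^mf_m(y)$ with $y\in\fh_\C$, the wall condition says that each $f_m$ takes values in $R^\fh_m$. It is therefore preserved by products.

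We let $W$ act on $G_\C/H_\C\times\fa_\C$ by $w(g,z)=(gw^{-1},wz)$.

\begin{proposition}\label{prop:restriction}
Pull-back by $(g,z)\mapsto[g,z]$ identifies $\C[E]$ with the algebra $C$ of $W$-invariant elements of $R\otimes\C[\fa]$ satisfying the wall condition along every mirror.
\end{proposition}

\begin{proof}
The pull-back is injective because $N=K\fa$. For $f\in\C[E]$, $y\in\fh_\C$ and $k\in K_\fh$, we have
\[
f([gk,y+te])=f([g,y+t\,ke]).
\]
The coefficient of $t^m$ on the right is homogeneous of degree $m$ in $ke$. Hence $\C[E]\subseteq C$. We prove equality in three steps.

\smallskip
\emph{Step 1: $W$ is trivial or generated by one reflection.} The first case is Lemma~\ref{lem:rankone}\ref{r1}. In the second case, $K=K_\fh$ and $N=\fh\oplus N_\fh$. Let $f=\sum t^mf_m(g,y)$ be an element of $C$. The function $ke\mapsto f_m(gk,y)$ has degree at most $m$ by the wall condition, and has the parity of $m$ by $W$-invariance. So it is the restriction of a unique homogeneous polynomial $P_m(g,y,\cdot)$ of degree $m$ on $N_\fh$. The coefficients of $P_m$ are regular in $(g,y)$. By uniqueness, $P_m(gk,y,v)=P_m(g,y,kv)$. Thus $\sum P_m$ is a regular function on $E$ which pulls back to $f$.

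\smallskip
\emph{Step 2: equality in codimension one.} Let $z=x+iy\in\fa_\C$ and $K'=K_x\cap K_y$. For small $\varepsilon\neq0$, the point $x'=x+\varepsilon y$ satisfies $K_{x'}=K'$ and $W_{x'}=W_z$. Let $N'=(\fk x')^\perp$ be the slice at $x'$. By \ref{P2}, $N'=K'\fa$ is polar with Weyl group $W_z$.

Since $\fk\fa\perp\fa$, the vector $z$ belongs to the set $\mathcal M$ of \ref{T2}. Its orbit is therefore closed, with stabilizer $K'_\C$. The spaces $\fk x$ and $\fk y$ are $K'$-stable and orthogonal to $\fa$, hence orthogonal to $N'$. Comparing dimensions gives $N_\C=\fk_\C z\oplus N'_\C$. Consequently the natural map
\[
E'=G_\C\times_{K'_\C}N'_\C\longrightarrow E
\]
is \'etale at $[1,z]$, and it maps the closed orbit of that point isomorphically onto a closed orbit. By Luna's fundamental lemma \cite{Lun73}, the modules $\C[E]_V$ and $\C[E']_V$ have the same completion at the image of $z$.

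Let $C'$ be the analogue of $C$ for $(K',N')$. The mirrors of $W_z$ are the mirrors of $W$ whose complexification contains $z$, and for these $K_\fh\subseteq K'$. So $C_V$ and $C'_V$ also have the same completion. Both are the module of $W_z$-invariant formal series at $z$, with values in $R_V$, which satisfy the wall conditions along these mirrors.

By Step~1, the inclusion $\C[E]_V\subseteq C_V$ of finite $\C[\fa]^W$-modules is an equality at the image of $z$ whenever $W_z$ is trivial or generated by one reflection. The remaining points form a closed subset $B\subset\fa_\C/W$ of codimension at least two.

\smallskip
\emph{Step 3: extension.} By \ref{P3}, the null cone of $N_\C$ meets $\fa_\C$ only at the origin. Its dimension is thus at most $\dim N-\dim\fa$. By semicontinuity and homogeneity, the same bound holds for every fibre of $N_\C\to\fa_\C/W$. Hence the preimage of $B$ in $E$ has codimension at least two. By Step~2, an element of $C$ defines a regular function outside this preimage. It extends to $E$ because $E$ is smooth.
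\end{proof}

\subsection{Coordinate changes and retractions}\label{sec:consequences}

\begin{lemma}\label{lem:lift}
Let $\kappa\colon(\fa,0)\to(\fa,0)$ be a $W$-equivariant smooth germ with $d\kappa_0=\mathrm{id}$. Then $\kappa$ extends to a $K$-equivariant germ of diffeomorphism of $(N,0)$.
\end{lemma}

\begin{proof}
First let $P\colon\fa\to\fa$ be a $W$-equivariant polynomial map. For $v\in N$, consider the $W$-invariant function $(k,x)\mapsto\langle kP(x),v\rangle$ on $K/H\times\fa$. Write $P(x)=P_\fh(x)+c(x)e$ with $P_\fh(x)\in\fh$. For $k'\in K_\fh$ we have $k'P(x)=P_\fh(x)+c(x)k'e$, and $c$ vanishes on $\fh$. So the wall conditions hold, with $G=K$. By Proposition~\ref{prop:restriction}, $P$ extends to a $K$-equivariant polynomial map $N\to N$.

By the theorems of Po\'enaru \cite{Poe76} and Schwarz \cite{Sch75}, $\kappa$ is a finite sum $\sum b_iP_i$, where the $P_i$ are equivariant polynomial maps and the $b_i$ are smooth functions of generators of $\R[\fa]^W$. By \ref{P3} and the first paragraph, $\kappa$ has a smooth $K$-equivariant extension. Its differential at $0$ is $K$-equivariant and is the identity on $\fa$, so it is the identity on $N=K\fa$.
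\end{proof}

\begin{lemma}\label{lem:retract}
The subset $S_E=\{[g,z]\mid g\in G,\ z\in\fa_\C\}$ is a $G$-equivariant deformation retract of $E$, by a deformation preserving the fibres of $E\to\fa_\C/W$. The map $G\times\fa_\C\to S_E$ is proper.
\end{lemma}

\begin{proof}
We saw that $\fa_\C\subseteq\mathcal M$. By \ref{P3}, $\fa_\C$ meets every fibre of $N_\C\to N_\C/\!\!/K_\C$, and each fibre contains exactly one closed orbit. Hence $\mathcal M=K\fa_\C$. Contract $\mathfrak m$ in \ref{T1}, and then apply the retraction of \ref{T2}. The last assertion holds because $G\times\fa_\C\to\fa_\C/W$ is proper.
\end{proof}

\section{Complexification of polar manifolds}\label{sec:global}
In this section we prove Theorem~\ref{th:A}. We define the complexification in \S\S~\ref{sec:walls}--\ref{sec:algebra} and determine its local structure in \S~\ref{sec:local}. We compare it with $M$ in \S~\ref{sec:homotopy}.

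We keep the notation of \S~\ref{sec:polar} and put $R=\C[G_\C/H_\C]$. Let $\Pi=\Delta/\Delta_0$, let $Z$ be the complex variety underlying a $\Pi$-good complexification of $\Sigma/\Delta_0$, and let $Y=Z/\Pi$.

\subsection{Walls and their filtrations}\label{sec:walls}
The submanifold $\Sigma/\Delta_0$ is a $\Pi$-equivariant strong deformation retract of $Z$. Hence the universal cover $\tZ$ of $Z$ contains $\Sigma$, and the action of $\Delta$ extends to a properly discontinuous holomorphic action on $\tZ$ with quotient $Y$. The deformation lifts to a $\Delta$-equivariant deformation retraction $(r_t)$ of $\tZ$ onto $\Sigma$. Complex conjugation lifts to an antiholomorphic involution of $\tZ$ which fixes $\Sigma$ and commutes with $\Delta$.

Let $L\subseteq\Delta$ be a subgroup and let $F$ be a connected component of $\tZ^L$. The maps $r_t$ preserve $F$. So $F\cap\Sigma$ is nonempty and connected, and it is a totally real submanifold of $F$ of maximal dimension.

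A \emph{wall} is a connected component $D$, of complex codimension one, of the fixed set of an element of $\Delta$. Then $D\cap\Sigma$ is a connected, complete, totally geodesic hypersurface of $\Sigma$. For $p\in D\cap\Sigma$, the space $\fh=T_p(D\cap\Sigma)$ is a mirror of the slice representation at $\sigma(p)$, so it defines a filtration $R^\fh_\bullet$.

\begin{lemma}\label{lem:constant}
This filtration does not depend on $p\in D\cap\Sigma$.
\end{lemma}

\begin{proof}
An isometry of $M$ fixes $\sigma(p)$ and $d\sigma(\fh)$ if and only if it fixes $\sigma(D\cap\Sigma)$ pointwise. So $K_\fh$ does not depend on $p$. Parallel transport in $M$ along the image of a path in $D\cap\Sigma$ commutes with this group. Since $\sigma$ and $D\cap\Sigma$ are totally geodesic, it takes a unit normal $e$ at one endpoint to a unit normal at the other. It therefore identifies the two spheres $K_\fh e$ linearly and equivariantly.
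\end{proof}

We denote this filtration by $R^D_\bullet$. The wall condition along $D$ is defined as in Definition~\ref{def:wall}, with $D$ in place of $\fh_\C$. The group $\Delta$ acts on $R$ by right translations through $\rho$, and $\delta R^D_m=R^{\delta D}_m$ for $\delta\in\Delta$.

\subsection{The coordinate ring}\label{sec:algebra}
Each $R_V$ is a finite-dimensional representation of $\Delta_0=\pi_1(Z)$, that is, a local system on $Z$. We use Deligne's theorem \cite[Chapter~II]{Del70}: on a smooth complex variety, local systems are equivalent to algebraic vector bundles with a regular integrable connection, compatibly with tensor products and pull-backs.

Let $\mathcal R_V$ be the algebraic vector bundle corresponding to $R_V$. Its holomorphic sections are the $\Delta_0$-equivariant holomorphic maps $\tZ\to R_V$. We call such a map \emph{regular} if the section is algebraic. Since Deligne's construction is functorial, finite sums of regular maps form an algebra. This algebra is stable under $\Pi$ and under the antilinear involution
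\begin{equation}\label{eq:conjugation}
f\longmapsto\big((g,z)\mapsto\overline{f(g,\bar z)}\big),\qquad g\in G,\ z\in\tZ.
\end{equation}

\begin{definition}
Let $A_V$ be the space of regular $\Delta$-equivariant maps $\tZ\to R_V$ which satisfy the wall condition along every wall. We put $A=\bigoplus_VA_V$.
\end{definition}

Thus $A$ is an algebra of functions on $G_\C/H_\C\times\tZ$, invariant under $(g,z)\mapsto(g\rho(\delta)^{-1},\delta z)$. It carries a rational action of $G_\C$, with $A^G=\C[Y]$, and it is stable under \eqref{eq:conjugation}.

\begin{lemma}\label{lem:coherent}
The $\C[Y]$-module $A_V$ is finite. The associated coherent analytic sheaf on $Y$ is the sheaf of $\Delta$-equivariant holomorphic maps to $R_V$ satisfying the wall conditions.
\end{lemma}

\begin{proof}
The images of the walls in $Z$ are finitely many smooth algebraic hypersurfaces, namely components of fixed sets of elements of $\Pi$. Let $D_0$ be one of them. The spaces $R^D_m\cap R_V$, for the walls $D$ above $D_0$, form a local subsystem on $D_0$. By Deligne's theorem they define an algebraic subbundle $\mathcal R_m\subseteq\mathcal R_V|_{D_0}$. For large $m$ it is the whole bundle.

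The wall condition says that, for each $m$, the covariant derivatives of order $m$ take values in $\mathcal R_m$ along $D_0$. Consider the sheaf of sections which satisfy this in all orders less than $m$. By the Leibniz rule, the derivative of order $m$ defines an $\mathcal O_Z$-linear map from this sheaf to
\[
\mathrm{Sym}^m\Omega^1_Z\otimes\big(\mathcal R_V|_{D_0}/\mathcal R_m\big).
\]
Taking kernels successively, we find that the wall conditions define a coherent algebraic subsheaf of $\mathcal R_V$, whose analytification is defined by the same conditions. Finally, analytification commutes with the finite push-forward to $Y$ and with taking $\Pi$-invariants.
\end{proof}

\begin{example}
Let $G=\SO(2)$ rotate the round sphere $S^2$. We may take $Z=\C^*$, with coordinate $e^{i\theta}$, and $\Pi=\{\theta\mapsto\pm\theta\}$. We have $R=\C[e^{\pm i\varphi}]$, and for each wall $R^D_m$ is spanned by the $e^{il\varphi}$ with $|l|\le m$. So $A$ is generated by $\cos\theta$ and $e^{\pm i\varphi}\sin\theta$. It is the coordinate ring of the affine quadric.
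\end{example}

\subsection{Local structure}\label{sec:local}
Let $z\in\tZ$, let $W=\Delta_z$, and let $F$ be the component of $\tZ^W$ containing $z$. The points of $F$ with stabilizer larger than $W$ form a proper analytic subset, which cannot contain $F\cap\Sigma$. We may therefore choose $p\in F\cap\Sigma$ with $\Delta_p=W$. If $z\in\Sigma$, we take $p=z$. Let $(K,N,\fa)$ be the slice representation at $\sigma(p)$, and let $E$ be the corresponding variety of \S~\ref{sec:linear}.

The representation of $W$ on the tangent spaces of $\tZ$ is constant along $F$ up to isomorphism, so $T_z\tZ\simeq\fa_\C$. By averaging we obtain a $W$-equivariant germ of biholomorphism
\[
\lambda\colon(\tZ,z)\longrightarrow(\fa_\C,0).
\]
If $z=p$, we choose $\lambda$ compatible with conjugation and with $d\lambda_p=\mathrm{id}$. The chart $\lambda$ identifies a neighbourhood $O$ of the image of $z$ in $Y$ with a neighbourhood of the origin in $\fa_\C/W$.

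\begin{proposition}\label{prop:local}
The algebra $A$ is finitely generated and $U=\Spec(A)$ is smooth. Let $\iota\colon G_\C\times\tZ\to U$ be the evaluation map. For each $z$ as above, there is an equivariant biholomorphism
\[
U|_O\simeq E|_O
\]
over $O$ which sends $\iota(g,z')$ to $[g,\lambda(z')]$ for $z'$ near $z$. If $z\in\Sigma$, it is compatible with complex conjugation.
\end{proposition}

\begin{proof}
A wall through $z$ or through $p$ is fixed by an element of $W$, so it contains $F$. Thus the same walls pass through $z$ and $p$, and they correspond bijectively to the reflections in $W$. The chart $\lambda$ maps the wall $D$ of a reflection to its complexified mirror $\fh_\C$, and $R^D_\bullet=R^\fh_\bullet$ by Lemma~\ref{lem:constant}.

By Lemma~\ref{lem:coherent} and Proposition~\ref{prop:restriction}, $\lambda$ therefore identifies the analytic sheaves on $O$ associated with $A_V$ and $\C[E]_V$. These identifications respect products, and they respect conjugation if $z\in\Sigma$.

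Since $M$ is compact, only finitely many varieties $E$ occur up to equivariant isomorphism. Choose a finite set $I$ of irreducible representations whose isotypic components generate all the algebras $\C[E]$. Let $A'$ be the $\C[Y]$-subalgebra of $A$ generated by the $A_V$ with $V\in I$. It is finitely generated by Lemma~\ref{lem:coherent}. For every $V$, the inclusion of finite $\C[Y]$-modules $A'_V\subseteq A_V$ is an equality on all analytic stalks. By faithful flatness $A'=A$.

Finally, $U|_O$ and $E|_O$ are the analytic spectra of isomorphic sheaves of algebras on $O$. This gives the biholomorphism, and shows that $U$ is smooth.
\end{proof}

\begin{corollary}\label{cor:stabilizers}
Let $G_z$ be the stabilizer of $\iota(1,z)$ in $G$.
\begin{enumerate}
\item\label{s1} One has $\iota(g,z)=\iota(g',z')$, with $g,g'\in G$, if and only if $z'=\delta z$ and $g'\rho(\delta)\in gG_z/H$ for some $\delta\in\Delta$.
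\item\label{s2} If $z\in\Sigma$, then $G_z=G_{\sigma(z)}$.
\item\label{s3} One has $G_z\subseteq G_{r_t(z)}$ for all $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion~\ref{s1} follows from the $\Delta$-invariance of $\iota$ and the equality $\tZ/\Delta=Y$. By Proposition~\ref{prop:local}, $G_z=K$, which gives~\ref{s2}. The group $K$ fixes $\fa_\C^W$ by Lemma~\ref{lem:rankone}. So it fixes $\iota(1,z')$ for $z'\in F$ near $z$, and then for all $z'\in F$ by analytic continuation. Since $r_t(z)\in F$, this gives~\ref{s3}.
\end{proof}

\subsection{Real locus and homotopy type}\label{sec:homotopy}
Let $\mu$ be the antiregular involution of $U$ defined by \eqref{eq:conjugation}. It commutes with $G$.

\begin{lemma}\label{lem:embedding}
The formula $j(g\sigma(x))=\iota(g,x)$, for $g\in G$ and $x\in\Sigma$, defines an equivariant open embedding $j\colon M\to U^\mu$.
\end{lemma}

\begin{proof}
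By \ref{P1} and Corollary~\ref{cor:stabilizers}, $j$ is well defined and injective. Its image is fixed by $\mu$. Let $p\in\Sigma$. The germ $\kappa=\lambda\circ\exp^\Sigma_p\colon(\fa,0)\to(\fa,0)$ satisfies the hypotheses of Lemma~\ref{lem:lift}; let $\widetilde\kappa$ be an extension to $N$.

Use the normal exponential map to identify a neighbourhood of the orbit $G\sigma(p)$ with a neighbourhood of the zero section of $G\times_KN$. Use Proposition~\ref{prop:local} to identify $U|_O$ with $E|_O$. Then $j([g,v])=[g,\widetilde\kappa(v)]$. Indeed this holds for $v\in\fa$ because $\sigma$ is totally geodesic, and then for all $v$ by equivariance. Since $G\times_KN$ is an open submanifold of the real locus of $E$, the map $j$ is a local diffeomorphism.
\end{proof}

\begin{lemma}\label{lem:homotopy}
The map $j\colon M\to U$ is a $G$-homotopy equivalence.
\end{lemma}

\begin{proof}
Let $S=\iota(G\times\tZ)$, so that $j(M)\subseteq S\subseteq U$. Proposition~\ref{prop:local} identifies $S|_O$ with $S_E|_O$. In particular $\iota\colon G\times\tZ\to S$ is a quotient map, by the last assertion of Lemma~\ref{lem:retract}. By Corollary~\ref{cor:stabilizers}, the formula
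\[
\iota(g,z)\longmapsto\iota(g,r_t(z))
\]
is well defined. It gives a $G$-equivariant deformation retraction of $S$ onto $j(M)$.

By Lemma~\ref{lem:retract}, $S|_{O'}$ is a $G$-equivariant deformation retract of $U|_{O'}$ for every open subset $O'$ of one of the sets $O$. This applies in particular to all finite intersections of the sets $O$. A map which is a weak homotopy equivalence over all finite intersections of an open cover is a weak homotopy equivalence. Hence $S^L\to U^L$ is one, for every closed subgroup $L\subseteq G$.

It follows that all the maps $M^L\to U^L$ are weak homotopy equivalences. Smooth $G$-manifolds are $G$-CW complexes, so the equivariant Whitehead theorem applies.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:A}:}
By Proposition~\ref{prop:local} and Lemmas~\ref{lem:embedding} and~\ref{lem:homotopy}, the triple $(U,\mu,j)$ satisfies the hypotheses of Lemma~\ref{lem:criterion}. \qed

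\section{Applications}\label{sec:applications}
In \S~\ref{sec:sections} we check the hypothesis of Theorem~\ref{th:A} in the cases listed in Theorem~\ref{th:B}. In \S~\ref{sec:Kervaire} we treat the Kervaire spheres.

\subsection{Orbit spaces with good complexifications}\label{sec:sections}

\begin{proposition}\label{prop:orbifolds}
Let $M$ be a closed connected polar $G$-manifold. Suppose that $\Sigma$ is diffeomorphic to $\R^k\times F$, with $F$ a compact homogeneous Riemannian manifold, in such a way that $\Delta\subseteq\Iso(\R^k)\times\Iso(F)$. Then the orbifold $M/G$ has a good complexification.
\end{proposition}

\begin{proof}
Write $\delta(x,y)=(l_\delta x+b_\delta,h_\delta y)$ with $l_\delta$ linear. The projection $\Delta\to\Iso(\R^k)$ has finite kernel and discrete cocompact image. By Bieberbach's theorem, $\Delta$ has a normal subgroup $\Lambda$ of finite index which projects isomorphically onto a lattice of translations. After replacing $\Lambda$ by a multiple, the closure of $h(\Lambda)$ is a torus $T$.

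The finite group $\Delta/\Lambda$, of order $m$ say, acts on $\R^k$ through $l$ and on $T$ by conjugation. The map $h\colon\Lambda\to T$ is equivariant. Choose a linear map $a_0\colon\R^k\to\mathrm{Lie}(T)$ with $\exp\circ\,a_0=h$ on $\Lambda$. Each of its $m$ conjugates has the same property. Their average $a$ is therefore equivariant, and $\exp\circ\,a=h$ on $\Delta_0:=m\Lambda$.

Conjugate the action by the diffeomorphism $(x,y)\mapsto(x,\exp(-a(x))y)$. It becomes
\[
\delta(x,y)=\big(l_\delta x+b_\delta,\ \exp(-a(b_\delta))h_\delta y\big).
\]
This action is isometric, and $\Delta_0$ now acts only on the first factor. Thus $\Sigma/\Delta_0$ is the compact homogeneous Riemannian manifold $(\R^k/\Delta_0)\times F$, on which $\Delta/\Delta_0$ acts by isometries. We conclude by Example~\ref{ex:homogeneous}, applied to its isometry group.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:B}:}
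By Theorem~\ref{th:A}, it suffices to check the hypothesis of Proposition~\ref{prop:orbifolds}.

\ref{B1}: A cohomogeneity one action is polar for every invariant metric, the sections being the geodesics normal to the principal orbits. Thus $\Sigma=\R$.

\ref{B2}: Here $\Sigma$ is a simply connected symmetric space of nonnegative curvature. It is the product of a Euclidean space and a compact symmetric space, and its isometries respect this decomposition.

\ref{B3}: Since $\sigma$ is totally geodesic, $\Sigma$ has nonnegative curvature. It also has a cocompact group of isometries. By the splitting theorem of Cheeger and Gromoll \cite{CG72}, $\Sigma=\R^k\times F$ isometrically, with $F$ compact and $\Iso(\Sigma)=\Iso(\R^k)\times\Iso(F)$. The manifold $F$ is simply connected, so it is a point or has dimension two or three. In the last two cases the normalized Ricci flow converges to a round metric on $F$ \cite{Ham86,Ham88}. This metric is invariant under the original isometry group. \qed

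\subsection{Kervaire spheres}\label{sec:Kervaire}
For $n\ge2$ and $d\ge1$, consider the Brieskorn manifold
\[
B_d^{2n-1}=\{z\in\C^{n+1}\mid z_0^d+z_1^2+\dots+z_n^2=0,\ |z|=1\}.
\]
The group $G=\SO(2)\times\SO(n)$ acts on it with cohomogeneity one by
\[
(e^{i\theta},g)\cdot(z_0,z')=(e^{2i\theta}z_0,\,e^{di\theta}gz').
\]
The singular orbits have codimensions $2$ and $n-1$ when $n\ge3$. So for $n\ge4$ these actions are not of Grove--Ziller type.

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:C}:}
By Theorem~\ref{th:B}\ref{B1}, every $B_d^{2n-1}$ has a $G$-good complexification. For $n$ odd, $B_3^{2n-1}$ is the Kervaire sphere. It is exotic whenever $n+1$ is not a power of two, by Browder's theorem \cite{Brw69}. On the other hand, by \cite{GVWZ06}, $B_d^{2n-1}$ has no $G$-invariant metric of nonnegative sectional curvature when $n\ge4$ and $d\ge3$. \qed

\end{document}
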